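# A short proof that reflection trees of graphs are boundaries of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świątkowski proved that if the nerve of a right-angled Coxeter system $(W,S)$ is a sufficiently subdivided graph $X$, then the visual boundary $\partial_\infty(W,S)$ is the reflection tree of graphs $\mathcal X^r(X)$. We give a short proof of this theorem. We make $W$ the vertex set of the tree which indexes the construction of $\mathcal X^r(X)$, in such a way that the identity of $W$ extends to a homeomorphism at infinity. The choice of this tree comes from the uniqueness of the Cantor set in a circle.

## 1. Introduction.

In [Sw], Świątkowski assigns to every finite graph $X$ a compact metric space $\mathcal X^r(X)$, the *reflection tree of graphs $X$*, by doubling $X$ repeatedly at a dense set of points. His main theorem realizes these spaces as boundaries of right-angled Coxeter groups. The purpose of this paper is to give a simpler proof of that theorem.

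By a *graph* we mean the underlying space $|\Gamma|$ of a finite simplicial graph $\Gamma$. Its *essential vertices* are its points of degree other than 2, and its *essential edges* are the components left after removing them. A *block* is a maximal connected subgraph which has more than one point and no separating point. If $\Gamma$ is flag, that is, has no triangles, then $(W_\Gamma,S_\Gamma)$ denotes the right-angled Coxeter system with nerve $\Gamma$, and $\partial_\infty(W_\Gamma,S_\Gamma)$ denotes the visual boundary of its Coxeter–Davis complex.

**1.1 Theorem** ([Sw], Theorem 7.12). *Let $\Gamma$ be a finite flag simplicial graph, other than a path with one or two edges. Assume that, whenever $Y$ is a block of $|\Gamma|$ and not a circle, every essential edge of $Y$ consists of at least 3 edges of $\Gamma$. Then*
$$\partial_\infty(W_\Gamma,S_\Gamma)\cong\mathcal X^r(|\Gamma|).$$

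**Remarks.**

(1) The two short paths are not excluded in Theorem 7.12 of the May 2019 version of [Sw], but they have to be. Their groups are finite and 2-ended, respectively, while the reflection tree of a segment is a Cantor set (Lemma 3.3). Otherwise the statement is unchanged. It contains Theorem 1.1 of [Sw].

(2) Besides textbook facts, we use two published results. One is Capel's theorem on inverse limits of circles. The other is Theorem 6.1, which describes boundaries of Coxeter groups with infinitely many ends, and whose main step is also quoted in the original proof. We need it only at the end, to compare two triangulations of a graph which is not a block. No result of [Sw] is used.

The proof in [Sw] studies how geodesics bifurcate in the Coxeter–Davis complex. It then modifies the resulting inverse sequence three times: by Brown's approximation theorem, by passing to decomposition spaces, and by correcting the gluing maps. A separate argument checks the axioms of a dense amalgam for disconnected reflection trees. None of these steps occurs below. Instead, we observe that for a segment both sides of the theorem are Cantor sets in circles. A homeomorphism of these circles determines a tree on the group. For a general graph we take the union of such trees, and we check directly that the induced map at infinity is a continuous bijection.

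Several ingredients come from earlier work. The decomposition into sectors and branch components is that of Section 6 in [Sw]. The model of a sector by a hyperbolic polygon with one free side is standard, see e.g. [DST]. Martin and Świątkowski [MS] compare boundaries of free products by assembling, along the Bass–Serre tree, bijections of the factors which extend to infinity. Cashen and Martin [CM] assemble boundary homeomorphisms over 2-ended splittings. We follow the same idea, although $\mathcal X^r(X)$ is not given as a Gromov boundary, so their results do not apply to it. The closest later work is that of Hoda and Świątkowski [HS], who use JSJ splittings and tree systems of compacta to characterize the 1-ended hyperbolic groups whose boundaries are trees of graphs. We do not use that machinery.

The paper is organized as follows. In Section 2 we recall the definition of $\mathcal X^r(X)$. Section 3 treats a segment. For finely triangulated graphs, we construct the tree on $W_\Gamma$ in Section 4 and the homeomorphism in Section 5. In Section 6 we deduce Theorem 1.1.

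## 2. Reflection trees of graphs and the spaces $R(Y,T)$.

We recall the construction from [Sw], allowing the set of doubling points not to be dense.

Let $Y$ be a graph. For a finite set $J\subset Y$, the *blow-up* $Y^\#(J)$ is obtained from $Y\setminus J$ by adding one endpoint for every direction at every point of $J$.

Let $D\subset Y$ be countable. A *$D$-tree* is a tree whose edges are labelled by points of $D$, so that each label occurs exactly once at each vertex. It is unique up to a label preserving isomorphism. Fix a $D$-tree $T$.

For a finite subtree $F\subset T$ and a vertex $t\in F$, let $J_t$ be the set of labels of the edges of $F$ at $t$. The graph $Y_F$ is made of one copy of $Y^\#(J_t)$ for each vertex $t\in F$. For each edge $tt'$ of $F$, with label $d$, the endpoints over $d$ in the copies $t$ and $t'$ are glued by the identity.

For a vertex $t\notin F$, let $s$ be the vertex of $F$ nearest to $t$, and let $d$ be the label of the first edge on the path from $s$ to $t$. Put
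$$p_F(t)=\text{the point } d \text{ in the copy } s \text{ of } Y_F. \tag{1}$$
For $F\subset F'$, the bonding map $Y_{F'}\to Y_F$ undoes the additional blow-ups in the copies $t\in F$, and collapses each copy $t\notin F$ to $p_F(t)$. We write
$$R(Y,T)=\varprojlim Y_F,$$
and we denote by $p_F:R(Y,T)\to Y_F$ the projections.

**2.1 Definition.** Let $X$ be a graph, $D\subset X$ a countable dense set containing the essential vertices, and $T$ a $D$-tree. Then $\mathcal X^r(X)=R(X,T)$.

We will prove Theorem 1.1 for every such $D$.

*The vertices of $T$ as points of the limit.*

Let $Y_+=Y\sqcup\{*\}$, where $*$ is a new isolated point, and keep the same $D$ and $T$. A vertex $t$ of $T$ defines a point of $R(Y_+,T)$, also denoted $t$. Its coordinate $p_F(t)$ is the point $*$ of the copy $t$ if $t\in F$, and is given by (1) otherwise. Note that

$$\text{vertices joined by a path in } T \text{ disjoint from } F \text{ have the same image under } p_F. \tag{2}$$

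**2.2 Lemma.** *The vertices of $T$ are isolated points of $R(Y_+,T)$, and their complement is $R(Y,T)$. If $D$ is dense in $Y$, then the vertices are dense in $R(Y_+,T)$.*

**Proof:** For $t\in F$, the point $*$ of the copy $t$ is isolated in $(Y_+)_F$. Since $*\notin D$, it has a single preimage under each bonding map, so its preimage under $p_F$ is $\{t\}$. The threads which avoid all the points $*$ form $R(Y,T)$.

The image of the vertex set under $p_F$ contains $*$ and $D\setminus J_t$ in each copy $t$. If $D$ is dense, this image is therefore dense for every $F$, which gives the last assertion. ∎

## 3. The case of a segment.

Throughout this section, $\varepsilon$ is an arc with ends $u,v$, and $D_\varepsilon\subset\varepsilon$ is a countable dense set containing $u$ and $v$.

**3.1 Definition.** A *marked circle* is a circle $S$ with the following data:

- a Cantor set $\Lambda\subset S$, whose complementary components are called *gaps*;
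- in each gap, a monotone bi-infinite sequence of *marks* converging to the two ends of the gap;
- labels $u,v$ on the arcs between consecutive marks, alternating along each gap.

Since $\Lambda$ has no isolated points, distinct gaps have disjoint closures.

**3.2 Lemma.** *Any two marked circles are related by a homeomorphism which preserves gaps, marks and labels.*

**Proof:** Orient both circles. In each of them the gaps form a countable dense cyclic order, so by Cantor's theorem there is an order preserving bijection between the two sets of gaps. In every gap choose a mark followed by an arc labelled $u$. Map each gap to its partner by an orientation preserving homeomorphism which matches the two sequences of marks and the chosen marks. This map preserves labels. We obtain a bijection between dense subsets of the circles which preserves the cyclic order, and such a bijection extends to a homeomorphism. ∎

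*The marked circle of a $D_\varepsilon$-tree.*

Complete $\varepsilon$ to a circle $O=\varepsilon\cup\beta$, where $\beta$ is another arc from $u$ to $v$. Place $*$ in the interior of $\beta$, so that $\varepsilon_+\subset O$. For a $D_\varepsilon$-tree $T$ we then have
$$R(\varepsilon,T)\subset R(\varepsilon_+,T)\subset R(O,T).$$
The edges of $T$ labelled $u$ or $v$ form disjoint bi-infinite paths, called *lines*.

**3.3 Lemma.** *$S=R(O,T)$ is a marked circle with Cantor set $\Lambda=R(\varepsilon,T)$. Its marks are the vertices of $T$. Two marks bound an arc labelled $u$ (or $v$) exactly when they span an edge of $T$ with that label.*

**Proof:** Adding a vertex to $F$ replaces a point of $\varepsilon_F\subset O_F$ by an arc $O^\#(\{d\})$, and the bonding map collapses this arc. So every $O_F$ is a circle. By [Capel], the limit of an inverse sequence of circles, whose bonding maps are surjective and have connected point preimages, is a circle. Exhausting $T$ one vertex at a time, we see that $S$ is a circle.

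Each $\varepsilon_F$ is a finite union of nondegenerate arcs, and $\varepsilon_{F'}$ maps onto $\varepsilon_F$. Hence the nonempty compact set $\Lambda$ has no isolated points. By Lemma 2.2, each of its points is a limit of vertices, which lie outside $\Lambda$. So $\Lambda$ is nowhere dense in $S$, and it is a Cantor set.

Let $\beta_t$ be the arc $\beta$ in the copy $t$. The set $O_F\setminus\varepsilon_F$ consists of one open arc for each line $L$ meeting $F$. This arc is the chain of the arcs $\beta_t$, $t\in L\cap F$, joined end to end in the order of $L$, with the two outer ends removed. All bonding maps are one-to-one over $O_F\setminus\varepsilon_F$, so $p_F$ is a homeomorphism over this set. Now $S\setminus\Lambda$ is the increasing union of the open sets $p_F^{-1}(O_F\setminus\varepsilon_F)$. Thus the gaps are the bi-infinite chains $(\beta_t)_{t\in L}$, one for each line $L$. The vertex $t$ is the point $*$ of $\beta_t$, and the lemma follows. ∎

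*The marked circle of a Coxeter group.*

Triangulate $\varepsilon$ with consecutive vertices $u=s_0,s_1,\dots,s_k=v$, where $k\ge3$. Let $W_\varepsilon$ be the corresponding right-angled Coxeter group. It is virtually free and not virtually cyclic, so its Gromov boundary $\partial W_\varepsilon$ is a Cantor set. Put $\overline W_\varepsilon=W_\varepsilon\cup\partial W_\varepsilon$. An edge of the Cayley graph is *inner* if its label is neither $u$ nor $v$.

**3.4 Lemma.** *There is a marked circle in which the marks and the Cantor set form a copy of $\overline W_\varepsilon$, the marks being the elements of $W_\varepsilon$, such that:*

(a) *the arcs labelled $u$ and $v$ at a mark $w$ lead to $wu$ and $wv$, respectively;*

(b) *if a finite or infinite geodesic in the Cayley graph of $W_\varepsilon$ contains an inner edge, then no gap has both ends of this geodesic in its closure.*

**Proof:** Since $k+2\ge5$, there is a compact right-angled polygon $P\subset\mathbb H^2$ with consecutive sides $\sigma_0,\dots,\sigma_k,b$. The reflections in its sides generate a right-angled Coxeter group with strict fundamental domain $P$. We identify $W_\varepsilon$ with the special subgroup generated by the reflections $s_i$ in the sides $\sigma_i$.

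The connected set $N=W_\varepsilon P$ has frontier $W_\varepsilon b$, and exactly two of its tiles meet at each end of each segment $wb$. Hence $N$ is convex, and it is bounded by the disjoint complete geodesics $w\langle u,v\rangle b$. In the Klein model, the closure of $N$ is a compact convex disc. Its boundary circle consists of these geodesics and of the limit set $\Lambda$ of $W_\varepsilon$.

Let $o$ be the midpoint of $b$. As $W_\varepsilon$ acts properly and cocompactly on $N$, the injection $w\mapsto wo$ extends to a homeomorphism $\overline W_\varepsilon\to W_\varepsilon o\cup\Lambda$. This gives a marked circle satisfying (a).

To prove (b), let $\{w,ws_i\}$ be an inner edge of the geodesic, so that $0<i<k$. The mirror of the reflection $ws_iw^{-1}$ is $M=w\langle s_{i-1},s_{i+1}\rangle\sigma_i$. The compact side $\sigma_i$ is disjoint from the closed invariant set $W_\varepsilon b$, so $M$ is at positive distance from $W_\varepsilon b$. Therefore the closure of $M$, including its ideal endpoints, misses the closure of every gap. A geodesic of the Cayley graph crosses each mirror at most once, so the two ends of our geodesic lie in the closures of opposite sides of $M$. The closure of a gap is connected, so it cannot contain both. ∎

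Use Lemma 3.2 to identify the marked circles of Lemmas 3.3 and 3.4. This identifies the vertices of $T$ with the elements of $W_\varepsilon$, and we get the following.

**3.5 Corollary.** *There is a $D_\varepsilon$-tree $T_\varepsilon$ with vertex set $W_\varepsilon$ such that:*

(a) *its edges labelled $u$ and $v$ are those of the Cayley graph;*

(b) *the identity of $W_\varepsilon$ extends to a homeomorphism $\overline W_\varepsilon\to R(\varepsilon_+,T_\varepsilon)$;*

(c) *assertion (b) of Lemma 3.4 holds for the gaps of $R(O,T_\varepsilon)$.* ∎

## 4. A $D$-tree with vertex set $W_\Gamma$.

Let $X$ and $D$ be as in Definition 2.1.

**4.1 Definition.** A triangulation $\Gamma$ of $X$ is *fine* if it has a set of vertices $V\subset D$, containing all essential vertices of $X$, such that the closure of each component of $X\setminus V$ is an arc made of at least 3 edges of $\Gamma$.

In this section and the next we fix such $\Gamma$ and $V$. We denote by $E$ the set of these arcs, and we put $W=W_\Gamma$ and $D_\varepsilon=D\cap\varepsilon$ for $\varepsilon\in E$. For $A\subset X$, let $W_A$ be the subgroup generated by the vertices of $\Gamma$ lying in $A$. Recall from Chapter 4 of [D] that $W_A\cap W_B=W_{A\cap B}$, and that every coset $wW_A$ is *convex*: it contains each geodesic of the Cayley graph joining two of its elements.

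Following [Sw], we call the cosets $wW_\varepsilon$, $\varepsilon\in E$, *sectors*, and the cosets $wW_V$ *branch components*. An edge of the Cayley graph is a *branch edge* if its label is in $V$, and an *inner edge* otherwise. Each inner edge lies in exactly one sector.

For each sector $\Omega$ choose $w$ with $\Omega=wW_\varepsilon$, and let $T_\Omega=wT_\varepsilon$ be the translate of the tree from Corollary 3.5. Its edges with labels in $V$ are precisely the branch edges in $\Omega$. Let $T$ be the labelled graph with vertex set $W$ which is the union of all branch edges and all the trees $T_\Omega$.

**4.2 Lemma.** *$T$ is a $D$-tree.*

**Proof:** A label $d\in V$ occurs at $w$ only on the branch edge $\{w,wd\}$. Any other $d\in D$ lies in a unique $\varepsilon\in E$, and it occurs at $w$ exactly once, in the tree of the sector $wW_\varepsilon$. It remains to show that $T$ is a tree.

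Call the sectors and the branch components *pieces*. No two vertices in $V$ are adjacent, so $W_V$ is a free product of groups of order 2, and the branch edges in a branch component form a tree. Thus every piece carries a tree, and $T$ is the union of these trees.

By its presentation, $W$ is obtained by amalgamating each $W_\varepsilon$ with $W_V$ along $W_{\varepsilon\cap V}$. The vertices of the Bass–Serre tree $\mathcal A$ of this splitting are the pieces. Two adjacent pieces intersect in a coset of some $W_{\varepsilon\cap V}$, which spans the same line in both of their trees. The pieces containing a given element $w$ span a subtree of $\mathcal A$, namely a star centred at $wW_V$.

Enumerate the pieces so that each initial segment spans a subtree of $\mathcal A$. If a new piece shares an element with an earlier one, this element lies in all pieces between them in $\mathcal A$. So the new piece meets the union of the earlier ones exactly in the line which it shares with its unique earlier neighbour. Two trees glued along a common subtree form a tree, and the lemma follows by induction. ∎

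Every cycle of $\Gamma$ has length at least 6, so $W$ is word-hyperbolic by Moussong's theorem ([D], Section 12.6). Its Gromov boundary $\partial W$ is therefore $\partial_\infty(W_\Gamma,S_\Gamma)$. We now have two metrizable compactifications of the set $W$:
$$\overline W=W\sqcup\partial W\qquad\text{and}\qquad \overline T:=R(X_+,T)=W\sqcup\mathcal X^r(X).$$

By convexity, the closure $\overline\Omega$ in $\overline W$ of a sector $\Omega=wW_\varepsilon$ is a translate of $\overline W_\varepsilon$. Corollary 3.5 thus identifies $\overline\Omega$ with the subset $R(\varepsilon_+,T_\Omega)$ of the marked circle $S_\Omega:=R(O,T_\Omega)$. The next lemma relates this circle to $\overline T$.

**4.3 Lemma.** *Let $\Omega=wW_\varepsilon$ be a sector.*

(a) *If a finite subtree $F\subset T$ meets $\Omega$, then the restriction of $p_F:\overline T\to (X_+)_F$ to $\Omega$ extends continuously to $\overline\Omega$.*

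(b) *There is a continuous map $\rho:\overline T\to S_\Omega$ which is the identity on $\Omega$, and which sends the two ends of any edge of the Cayley graph not contained in $\Omega$ into a single gap.*

**Proof:** (a) Put $F'=F\cap T_\Omega$. Every edge of $T$ with an end in $\Omega$ and a label in $\varepsilon$ belongs to $T_\Omega$. So the inclusions $\varepsilon_+\subset X_+$, in the copies $t\in F'$, induce a continuous map $j:(\varepsilon_+)_{F'}\to(X_+)_F$. The shortest path in $T$ from a vertex of $\Omega$ to $F$ lies in $T_\Omega$. Hence $j\circ p_{F'}$, defined on $R(\varepsilon_+,T_\Omega)=\overline\Omega$, agrees with $p_F$ on $\Omega$.

(b) Identify $\beta$ with $[0,1]$, so that $u=0$ and $v=1$, and fix a metric on $X$. Define $r:X_+\to O$ to be the identity on $\varepsilon_+$, and put
$$r(x)=\frac{\operatorname{dist}(x,u)}{\operatorname{dist}(x,u)+\operatorname{dist}(x,v)}\in\beta\setminus\{u,v\}\qquad\text{for }x\in X\setminus\varepsilon .$$
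The map $r$ is continuous, because $\varepsilon\setminus\{u,v\}$ is open in $X$. For $d\in\varepsilon$ we have $r^{-1}(d)=\{d\}$, so $r$ sends directions at $d$ to directions at $d$, and lifts to the blow-ups. Applying it in every copy gives continuous maps $r_F:(X_+)_F\to O_F$, for all finite subtrees $F\subset T_\Omega$. These commute with the bonding maps, so the maps $r_F\circ p_F$ define a continuous map $\rho:\overline T\to S_\Omega$. It fixes $\Omega$, since $r$ fixes $\varepsilon_+$.

For $y\in W$, let $q(y)$ be the vertex of $T_\Omega$ nearest to $y$ in $T$. Then $\rho(y)$ lies in the same gap as $q(y)$. Indeed, suppose $y\notin\Omega$ and put $t=q(y)$. The first edge from $t$ towards $y$ has a label $d\notin\varepsilon$. The coordinate of $\rho(y)$ for $F=\{t\}$ is $r(d)$, an interior point of $\beta$, so $\rho(y)\in\beta_t$.

It now suffices to show that $q$ sends the ends of an edge not contained in $\Omega$ into one line of $T_\Omega$. If this edge is a branch edge, it is an edge of $T$ outside $T_\Omega$, and $q$ takes the same value at both ends. If it is an inner edge, it lies in a sector $\Omega'=w'W_{\varepsilon'}\ne\Omega$. Since $T_{\Omega'}$ is a subtree of $T$, the set $q(\Omega')$ is either a single vertex or equal to $\Omega\cap\Omega'$. In the latter case $\varepsilon'\neq\varepsilon$, and $\Omega\cap\Omega'$ is a coset of $W_{\varepsilon\cap\varepsilon'}\le\langle u,v\rangle$, so it lies in one line. ∎

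## 5. The case of a fine triangulation.

We use three standard facts about geodesics in the Cayley graph of a hyperbolic group (see [BH], Chapter III.H).

- (h1) If $a_n$ and $b_n$ converge to the same point of $\partial W$, then geodesics from $a_n$ to $b_n$ eventually miss every finite set.
- (h2) If a sequence of geodesic segments eventually misses every finite set, then the diameters of their vertex sets, in any metric on $\overline W$ inducing its topology, tend to 0.
- (h3) Any two distinct points of $\partial W$ are the ends of a bi-infinite geodesic.

**5.1 Proposition.** *The identity of $W$ extends to a homeomorphism $f:\overline W\to\overline T$. In particular, $\partial_\infty(W_\Gamma,S_\Gamma)\cong\mathcal X^r(X)$ for every fine triangulation $\Gamma$ of $X$.*

**Proof:**

**Step 1.** *The identity extends to a continuous surjection.*

Suppose that $a_n,b_n\in W$ converge to $\xi\in\partial W$, and join them by geodesics $\gamma_n$. Fix a finite subtree $F\subset T$ and a metric on $(X_+)_F$. Let $\Omega_1,\dots,\Omega_m$ be the finitely many sectors which meet $F$. By (h1) we may assume that each $\gamma_n$ misses $F$.

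Consider an edge of $\gamma_n$ which lies in no $\Omega_i$. Either it is a branch edge, and hence an edge of $T$, or it lies in a sector disjoint from $F$. In both cases its ends have the same image under $p_F$, by (2). Moreover, by convexity each $\gamma_n\cap\Omega_i$ is a single subsegment, or empty. Consequently
$$\operatorname{dist}\big(p_F(a_n),p_F(b_n)\big)\le\sum_{i=1}^m\operatorname{diam}p_F(\gamma_n\cap\Omega_i).$$
By Lemma 4.3(a), $p_F$ is uniformly continuous on $\Omega_i$ for the metric of $\overline W$. So, by (h2), the right-hand side tends to 0.

This holds for every $F$, and in particular for any two subsequences of one sequence. Since $\overline T$ is compact, all sequences in $W$ converging to $\xi$ therefore converge in $\overline T$ to one point $f(\xi)$. Put $f(w)=w$ for $w\in W$. The map $f$ is continuous, being an extension by limits from a dense subset of a metric space. By Lemma 2.2, $W$ is dense in $\overline T$, so $f$ is onto. By the same lemma the points of $W$ are isolated in $\overline T$, so $f(\partial W)\subset\mathcal X^r(X)$.

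**Step 2.** *The map $f$ is injective.*

Let $\xi,\eta\in\partial W$ be distinct, and let $\gamma$ be a geodesic from $\xi$ to $\eta$, as in (h3).

Suppose first that $\gamma$ consists of branch edges, so that it is an embedded path in $T$. Take $F=\{t\}$ for a vertex $t\in\gamma$. On the two components of $\gamma\setminus\{t\}$ the map $p_F$ is constant, and its values are the labels of two different edges at $t$. Hence $f(\xi)\ne f(\eta)$.

Otherwise $\gamma$ has an inner edge, lying in some sector $\Omega$. Then $\gamma\cap\Omega$ is a geodesic with distinct ends $a,b\in\overline\Omega\subset S_\Omega$, where $a$ is on the side of $\xi$. Let $\rho$ be as in Lemma 4.3(b). The map $\rho f$ is the identity on $\Omega$, and hence on $\overline\Omega$. There are two possibilities for $a$.

- If $a$ is at infinity, then $a=\xi$ and $\rho f(\xi)=a$. Put $A=\{a\}$.
- If $a\in\Omega$, let $A$ be the closure of the gap containing $a$. No edge of $\gamma$ between $a$ and $\xi$ is contained in $\Omega$, so $\rho$ maps all vertices of this ray into that gap.

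In both cases $\rho f(\xi)\in A$. Likewise $\rho f(\eta)\in B$, where $B$ is defined in the same way from $b$. By Corollary 3.5(c), no gap has both $a$ and $b$ in its closure. Since $a\neq b$ and distinct gaps have disjoint closures, we get $A\cap B=\emptyset$. Thus $f(\xi)\ne f(\eta)$.

So $f$ is a continuous bijection of compact metric spaces, and it carries $\partial W$ onto $\mathcal X^r(X)$. ∎

## 6. The proof of Theorem 1.1.

What remains is a comparison of two Coxeter groups. Recall that, for a nonempty flag graph $\Gamma$, the group $W_\Gamma$ is 1-ended if and only if $\Gamma$ is connected, is not a vertex or an edge, and is not separated by a vertex or by a closed edge ([D], Section 8.7). We also need the following result. In it, $\widetilde\sqcup$ denotes the *dense amalgam*, an operation on finite tuples of nonempty metric compacta. We use only the fact that it is well defined on homeomorphism types.

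**6.1 Theorem** ([Amalgam], Theorem 0.4). *Let $(W,S)$ be a Coxeter system such that $W$ has infinitely many ends and is not virtually free. If $(W_1,S_1),\dots,(W_k,S_k)$ are its maximal 1-ended special subgroups, then*
$$\partial_\infty(W,S)\cong\widetilde\sqcup\big(\partial_\infty(W_1,S_1),\dots,\partial_\infty(W_k,S_k)\big).$$

**Proof of Theorem 1.1:** Put $X=|\Gamma|$, and let $D$ be as in Definition 2.1. Choose a finite set $V\subset D$ which contains the essential vertices and cuts $X$ into arcs with distinct ends. Dividing each arc into 3 edges gives a fine triangulation of $X$. This triangulation satisfies the assumptions of the theorem, and by Proposition 5.1 it also satisfies the conclusion. It is thus enough to show that, under the assumptions of the theorem, the homeomorphism type of $\partial_\infty(W_\Gamma,S_\Gamma)$ depends only on $X$.

*Case 1: $X$ is a block.* If $X$ is a circle, then the Coxeter–Davis complex is the Euclidean plane, or $W_\Gamma$ is a cocompact reflection group of $\mathbb H^2$. The boundary is then a circle. Otherwise $X$ has no loop among its essential edges, since the base point of a loop would separate $X$. So $\Gamma$ is fine with respect to the set of essential vertices, and the boundary is $\mathcal X^r(X)$ by Proposition 5.1.

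*Case 2: $X$ has a block, but is not a block.* By maximality, each block $Y$ is a full subcomplex of $\Gamma$. By assumption, a closed edge $e$ of $\Gamma$ in $Y$ contains at most one essential vertex of $Y$. So $Y\setminus e$ is homeomorphic to the complement of a point in $Y$, which is connected. Hence the special subgroup $W_Y$ is 1-ended. Conversely, the nerve of a 1-ended special subgroup is connected, has at least three vertices and has no separating vertex, so it lies in a block. Thus the maximal 1-ended special subgroups are exactly the groups $W_Y$.

It follows that $W_\Gamma$ is not 1-ended but has a 1-ended subgroup. So it is not virtually free, and it has infinitely many ends. By Theorem 6.1, its boundary is the dense amalgam of the boundaries of the groups $W_Y$. By Case 1, these depend only on the blocks $Y$.

*Case 3: $X$ has no block.* Then $\Gamma$ is a forest. If $X$ consists of at most two points, it has only one triangulation. Otherwise, as the two short paths are excluded, $\Gamma$ has three vertices which span at most one edge. They generate $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ or $(\mathbb Z_2\times\mathbb Z_2)*\mathbb Z_2$, so $W_\Gamma$ is not virtually cyclic. Being the fundamental group of a finite tree of finite groups, it is virtually free. Its boundary is therefore a Cantor set.

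This completes the proof. ∎
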